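\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\ii{{\rm i}}
\def\bigO{\mathcal{O}}
\def\softO{\widetilde{\mathcal{O}}}
\def\SL{{\rm SL}_2}
\def\W{\mathsf{W}}
\def\T{\mathsf{T}}
\def\F{\mathsf{F}}
\def\D{\mathsf{D}}

\title{Character Sums to Prime Power Moduli in Time $q^{3/10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hiary showed that Dirichlet character sums and $L$-functions to a modulus $q$ that is a high power of a fixed prime can be computed in $q^{1/3+o(1)}$ operations. This is the point at which the character stops being a quadratic phase on residue classes. We pass that point and obtain the exponent $3/10$, with only logarithmic losses. The algorithm is deterministic, extends to composite moduli with a large smooth cube factor, and also evaluates incomplete exponential sums with rational phases. It rests on a fast method for theta sums with periodic coefficients, whose cost is governed by an orbit in the finite Weil representation.
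\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A Dirichlet character sum to modulus $q$, or a value of the associated $L$-function, can be computed in about $q^{1/2}$ operations by Poisson summation. For high prime powers, Hiary \cite{Hiary2014} reduced the exponent to $1/3$. To our knowledge this has remained the best exponent in the $q$-aspect, although for $\zeta(\frac12+\ii t)$ the corresponding barrier $t^{1/3}$ had already been broken in \cite{Hiary2011b}. We show that it can be broken in the $q$-aspect as well.

\subsection{Notation}
We write $e(x)=\exp(2\pi\ii x)$, $\varphi$ for Euler's function and $\omega(n)$ for the number of distinct prime factors of $n$. For $x\in\Q_p$, we denote the $p$-adic fractional part by $\{x\}_p$ and put $e_p(x)=e(\{x\}_p)$.

Costs are bit operations on a random access machine. The large integer $\ell$ measures both size and accuracy: moduli, end points of intervals and heights $|t|$ are at most $2^\ell$, and to \emph{compute} a number is to find it with absolute error at most $2^{-\ell}$. Real inputs are first rounded to $\bigO(\ell)$ binary places. We abbreviate $\bigO(Y\ell^C)$, with $C$ an absolute constant, to $\softO(Y)$. Replacing $\ell$ by a constant multiple does not affect such a bound, and we do so freely. A quantity is \emph{negligible} if it is $\bigO(\exp(-c\ell^2))$ for an absolute constant $c>0$. It remains negligible after multiplication by $2^{\bigO(\ell)}$.

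\subsection{The sums and the exponent $1/3$}
Let $\chi$ be a primitive character modulo $q>1$, specified by the values of its local components on generators. Our main object is
\begin{equation}\label{S}
    S_\chi(I;\alpha,\beta)=\sum_{n\in I}\chi(n)\,e(\alpha n+\beta n^2),
\end{equation}
where $I$ is an interval of integers and $\alpha,\beta\in[0,1)$. For a divisor $P$ of $q$, we define
\begin{equation}\label{lambda}
    \lambda=\frac{q}{\gcd(q,P^3)}.
\end{equation}
When $\lambda=1$, the character is essentially a quadratic phase on each class modulo $P$. Then \eqref{S} splits into about $P$ truncated theta sums, each of which costs $\softO(1)$ by \cite{Hiary2011a}. This is the method of \cite{Hiary2014}, and it forces $P\geq q^{1/3}$.

For smaller $P$, each theta sum acquires a coefficient of period about $\lambda$. We will see that the coefficients in all classes come from a single function, and that this function has about $\lambda$ symmetries. As a result, one table of size $\softO(\lambda^3)$ serves every class.

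\subsection{Main results}
We prove the following.

\emph{(i) Theta sums with periodic coefficients.} Let $f$ have even period $M$ and $R\leq M$ symmetries of distinct types, in the sense of \S\ref{S:orbit}. After a precomputation of cost $\softO(M^4/R)$, every sum
\begin{equation}\label{twisted}
    \sum_{n\in I}f(un)\,e(\alpha n+\beta n^2),\qquad \gcd(u,M)=1,
\end{equation}
can be computed at cost $\softO(1)$. This is Theorem~\ref{thm:theta}.

\emph{(ii) Character sums.} For every modulus $q$ and every $P\mid q$, any $J\geq1$ sums \eqref{S} with the same character can be computed at total cost
\begin{equation}\label{maincost}
    \softO\left(\lambda^3+JP\right).
\end{equation}
This is Theorem~\ref{thm:char}. For $q=p^k$, a single sum of any length therefore costs
\begin{equation}\label{pkcost}
    \softO\left(p^{\lceil 3k/10\rceil}\right),
\end{equation}
in place of the $\softO(p^{\lceil k/3\rceil})$ of \cite{Hiary2014}. For fixed $p$, this is $\softO(q^{3/10})$.

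\emph{(iii) Dirichlet $L$-functions.} Let $\frac12\leq\Re s\leq1$ and $T=1+|\Im s|$. In \S\ref{S:L}, we compute $L(s,\chi)$ at cost $\softO(\lambda^3+PT^{1/3})$. For $q=p^k$, this gives
\begin{equation}\label{Lcost}
    \softO\left(p\,(qT)^{3/10}\right),\qquad T\leq q^9.
\end{equation}

\emph{(iv) Rational phases.} In \S\ref{S:rational}, we obtain \eqref{pkcost} for incomplete sums of $e(F(n)/p^k)$, where $F$ is any rational function with integer coefficients. Weyl sums and incomplete Kloosterman sums to these moduli are special cases.

The method gives no gain for squarefree moduli at bounded height, and none for $\zeta(s)$. The table has to be stored, so the memory required for \eqref{pkcost} can be as large as the time.

\subsection{Related work and organisation}
The use of Postnikov's formula \cite{Postnikov} to compute character sums is due to Hiary \cite{Hiary2014}. So is the idea of lengthening the quadratic blocks and paying for the cubic terms with a precomputed table, which gives $t^{4/13+o(1)}$ for the zeta function \cite{Hiary2011b}. Cubic blocks were used earlier by Bombieri and Iwaniec \cite{BI} to estimate exponential sums. Vishe \cite{Vishe1,Vishe2} computes modular $L$-functions by reducing many orbit segments to a fundamental domain and sharing the work between nearby ones. For constant $f$, result (i) is the theorem of \cite{Hiary2011a}; see also \cite{Kuznetsov}.

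The operators of \S\ref{S:theta} generate a finite version of Weil's representation \cite{Weil}. Lemma~\ref{lem:kernel} is standard (see \cite{Appleby}), and recording such operators by their conjugation action is the bookkeeping of \cite{Gottesman}. The combination of Taylor series with the fast Fourier transform in \S\ref{S:fast} is in the spirit of \cite{OS}. The new step is to index the table by a Weil orbit, which the multiplicativity of $\chi$ shortens by a factor of about $\lambda$.

In \S\ref{S:theta}, we give the transformation rules for theta series, and in \S\ref{S:orbit} we construct the orbit. These are combined in \S\ref{S:fast}. The three applications occupy \S\S\ref{S:char}--\ref{S:rational}, and \S\ref{S:example} contains two examples. Appendix~\ref{A:theta} proves the theta identities, and Appendix~\ref{A:gauss} replaces a sharp cut-off by Gaussians.

\section{Theta series with periodic coefficients}\label{S:theta}

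Fix an even integer $M\geq2$. We give the space of $M$-periodic functions $\psi:\Z\to\mathbb{C}$ the norm $\|\psi\|^2=\sum_{n\bmod M}|\psi(n)|^2$. For $a,b,u\in\Z/M\Z$, with $u$ a unit, the operators
\begin{equation}\label{operators}
\begin{aligned}
    \W(a,b)\psi(n)&=e\left(\frac{bn}{M}\right)\psi(n+a), &
    \T\psi(n)&=e\left(\frac{n^2}{2M}\right)\psi(n),\\
    \F\psi(n)&=\frac1{\sqrt M}\sum_{h\bmod M}\psi(h)\,e\left(\frac{nh}{M}\right),\quad &
    \D_u\psi(n)&=\psi(un)
\end{aligned}
\end{equation}
are unitary. The operator $\T$ preserves the period because $M$ is even, and $\T^{2M}=1$.

For $\Im\tau>0$ and real $x,\xi$, let
\begin{equation}\label{Theta}
    E_{\tau,x,\xi}(n)=e\left(\frac{\tau(n-x)^2}{2M}+\frac{\xi(n-x)}{M}\right),\qquad
    \Theta(\psi;\tau,x,\xi)=\sum_{n\in\Z}\psi(n)E_{\tau,x,\xi}(n).
\end{equation}
This series has period $M$ in $x$. For integers $a,b$, we have (Appendix~\ref{A:theta})
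\begin{align}
    \Theta(\W(a,b)\psi;\tau,x,\xi)&=e\left(\frac{bx}{M}\right)\Theta(\psi;\tau,x+a,\xi+b),\label{ruleW}\\
    \Theta(\psi;\tau+b,x,\xi)&=e\left(-\frac{bx^2}{2M}\right)\Theta(\T^b\psi;\tau,x,\xi-bx),\label{ruleT}\\
    \Theta(\psi;\tau,x,\xi)&=(-\ii\tau)^{-1/2}\,e\left(-\frac{x\xi}{M}\right)\Theta(\F\psi;-1/\tau,\xi,-x).\label{ruleF}
\end{align}
The last two rules move $\tau$ away from the real axis, at the price of changing $\psi$. By the first rule, we only need to know the new coefficient up to a scalar and an operator $\W(a,b)$.

\section{The orbit of a symmetric function}\label{S:orbit}

\subsection{Symbols}
From \eqref{operators},
\begin{equation}\label{Wproduct}
    \W(a,b)\W(a',b')=e(ab'/M)\,\W(a+a',b+b').
\end{equation}
Hence $\mathcal H=\{\zeta\W(v):\zeta^{2M}=1,\ v\in(\Z/M\Z)^2\}$ is a finite group. Let $\mathcal C$ be the group of unitary operators that normalise $\mathcal H$. For $U\in\mathcal C$, the operator $U\W(v)U^{-1}$ is a scalar multiple of $\W(\gamma(U)v)$, where $\gamma(U)$ is a $2\times2$ matrix. Conjugation preserves the commutator $e((ab'-a'b)/M)$, so we obtain a homomorphism
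\[
    \gamma:\mathcal C\to\SL(\Z/M\Z).
\]
The operators \eqref{operators} all lie in $\mathcal C$, since
\begin{equation}\label{conjugates}
\begin{aligned}
    \T\W(1,0)\T^{-1}&=e\left(-\tfrac1{2M}\right)\W(1,-1),\quad & \T\W(0,1)\T^{-1}&=\W(0,1),\\
    \F\W(1,0)\F^{-1}&=\W(0,-1), & \F\W(0,1)\F^{-1}&=\W(1,0),\\
    \D_u\W(1,0)\D_u^{-1}&=\W(u^{-1},0), & \D_u\W(0,1)\D_u^{-1}&=\W(0,u).
\end{aligned}
\end{equation}
The matrices $\gamma(\T)$ and $\gamma(\F)$ are reductions of generators of $\SL(\Z)$, and so they generate $\SL(\Z/M\Z)$. This group has at most $M^3$ elements.

The \emph{symbol} of $U\in\mathcal C$ is the pair $U\W(1,0)U^{-1}$, $U\W(0,1)U^{-1}$ of elements of $\mathcal H$. It is stored exactly in $\bigO(\log M)$ bits. By \eqref{Wproduct} and repeated squaring, the symbols of products and inverses can be found at cost $\softO(1)$.

\begin{lemma}\label{lem:kernel}
If $U\in\mathcal C$ and $\gamma(U)=1$, then $U$ is a scalar multiple of some $\W(w)$, and $w$ can be read off from the symbol of $U$.
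\end{lemma}
\begin{proof}
Conjugation by $U$ multiplies $\W(1,0)$ and $\W(0,1)$ by scalars. Both operators have order $M$, so the scalars have the form $e(-w_2/M)$ and $e(w_1/M)$. By \eqref{Wproduct}, conjugation by $\W(w_1,w_2)$ has the same effect. Thus $\W(w_1,w_2)^{-1}U$ commutes with $\W(0,1)$, which makes it diagonal, and with $\W(1,0)$, which makes it scalar.
\end{proof}

\subsection{Symmetries}
From now on, $f$ is $M$-periodic with $|f|\leq1$ and $f(0)=1$, and each of its values can be found to $\ell^4$ binary places at cost $\softO(1)$. A \emph{symmetry} of $f$ is a quadruple $(u,c,A,A')$ of residues modulo $M$, with $u$ a unit, such that
\begin{equation}\label{symmetry}
    f(un+c)=\kappa\,e\left(\frac{An^2+A'n}{M}\right)f(n),\qquad n\in\Z,
\end{equation}
for some constant $\kappa$. Its \emph{type} is the pair $(u,2A)$ modulo $M$. Equation \eqref{symmetry} says that $f$ is an eigenvector of $U=\T^{-2A}\W(0,-A')\D_u\W(c,0)$. By \eqref{conjugates},
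\begin{equation}\label{borel}
    \gamma(U)=\begin{pmatrix}u^{-1}&0\\ 2Au^{-1}&u\end{pmatrix},
\end{equation}
so distinct types give distinct matrices.

\begin{lemma}\label{lem:orbit}
Suppose that we are given $R$ symmetries of $f$ of distinct types, with $1\leq R\leq M$. At cost $\softO(M^4/R)$, we can construct functions $\psi_1=f,\psi_2,\ldots,\psi_m$ of norm $\|f\|$, with $m\leq M^3/R$, together with a relation
\begin{equation}\label{transition}
    U\psi_i=\eta\,\W(w)\psi_j,\qquad |\eta|=1,
\end{equation}
for each of the following pairs $(U,i)$:
\begin{itemize}
\item $U=\F$ or $U=\T^{2^r}$ with $1\leq2^r<2M$, and any $i$;
\item $U=\D_u$ for any unit $u$, and $i=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the group generated by the $R$ matrices \eqref{borel}. It is lower triangular, so $R\leq|\Sigma|\leq M^2$. We list it by a breadth-first search with at most $R|\Sigma|\leq M^3$ multiplications. For each $\sigma\in\Sigma$, this also provides the symbol of some $V_\sigma\in\mathcal C$ that has $f$ as an eigenvector and satisfies $\gamma(V_\sigma)=\sigma$.

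Next, we search through the left cosets of $\Sigma$, using left multiplication by $\gamma(\F)$ and $\gamma(\T)$. There are $m\leq M^3/R$ cosets. The $i$th is reached by a word $U_i$ in $\F$ and $\T$, with $U_1=1$. When it is first reached, we store the symbol of $U_i$ and the function $\psi_i=U_if$. This function is obtained from an earlier one by a single application of $\T$ or $\F$, at cost $\softO(M)$ by the fast Fourier transform \cite{Bluestein}. We also enter each matrix $\gamma(U_i)\sigma$ in a search tree, with the label $(i,\sigma)$. In total there are at most $M^3$ such entries.

Given $(U,i)$, the tree supplies $j$ and $\sigma$ with $\gamma(UU_i)=\gamma(U_jV_\sigma)$. By Lemma~\ref{lem:kernel}, $UU_i$ is a scalar multiple of $\W(w)U_jV_\sigma$, and the symbols determine $w$ exactly. Applying both operators to $f$ gives \eqref{transition}. We find the scalar numerically from
\[
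    \eta=\langle U\psi_i,\W(w)\psi_j\rangle/\|f\|^2,\qquad \|f\|\geq1,
\]
at cost $\softO(M)$. There are $\softO(m+M)$ pairs, so the total cost is $\softO(M^3+mM)=\softO(M^4/R)$.
\end{proof}

\section{Fast evaluation of the theta sums}\label{S:fast}

\begin{theorem}\label{thm:theta}
Let $f$ and $R$ be as in Lemma~\ref{lem:orbit}. After a precomputation of cost $\softO(M^4/R)$, each sum \eqref{twisted} can be computed at cost $\softO(1)$.
\end{theorem}

The precomputation is independent of $I$, $u$, $\alpha$ and $\beta$. It needs only $\softO(M)$ entries for each $\psi_i$, because the quadratic phase of a reduced theta series hardly oscillates on the scale of its Gaussian. That leaves only the position and the linear frequency to be tabulated.

\begin{proof}
\emph{The table.} We apply Lemma~\ref{lem:orbit}, and then store
\begin{equation}\label{table}
    G(i,B,k,\nu,r)=\sum_{n=0}^{B-1}\psi_i(kB+n)\left(\frac nB\right)^{\nu}e\left(\frac{rn}{B}\right)
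\end{equation}
for all $i\leq m$, all powers of two $B\leq M$, all integers $k$ with $|kB|\leq2\ell M$, all $0\leq\nu<\ell^2$ and all $r$ modulo $B$. For fixed $(i,B,k,\nu)$, this is one Fourier transform of length $B$. The cost is $\softO(M)$ for each $i$, and $\softO(M^4/R)$ in total.

\emph{Passage to theta series.} Let $g_\sigma(x)=\sigma^{-1}\exp(-\pi x^2/\sigma^2)$. By Lemma~\ref{lem:gauss}, up to a negligible error, \eqref{twisted} is a combination of $\bigO(\ell^3)$ sums
\[
    \sum_{n\in\Z}f(un)g_\sigma(n-x)e(\alpha n+\beta n^2)
    =\sigma^{-1}e(\alpha x+\beta x^2)\,\Theta(\D_uf;\tau_0,x,\xi),
\]
with coefficients of size $2^{\bigO(\ell)}$. Here
\[
    \tau_0=2M\beta+\ii M/\sigma^2,\qquad \xi=M(\alpha+2\beta x).
\]
The numbers $x$, $\xi$, $\Re\tau_0$ and $\Im\tau_0$ are rational, and $|\log\Im\tau_0|=\bigO(\ell)$. Using \eqref{transition} and \eqref{ruleW}, we replace $\D_uf$ by one of the $\psi_i$.

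\emph{Reduction.} Suppose that the current series is $\Theta(\psi_i;\tau,x,\xi)$, and let $b$ be a nearest integer to $\Re\tau$. We write $b$ as a multiple of $2M$ plus distinct powers of two below $2M$, and remove these summands from $\tau$ one at a time by \eqref{ruleT}. The multiple of $2M$ leaves $\psi_i$ unchanged. After each power of two, \eqref{transition} and \eqref{ruleW} return the coefficient to our list. Now $|\Re\tau|\leq\frac12$.

If $\Im\tau\geq\frac12$, we stop. Otherwise we apply \eqref{ruleF}, return the coefficient to the list in the same way, and repeat. In this case $|\tau|^2\leq\frac12$, so the inversion at least doubles $\Im\tau$. There are therefore $\bigO(\ell)$ rounds.

Each inversion produces a point of modulus at most $1/\Im\tau_0=2^{\bigO(\ell)}$. Hence every $b$ has $\bigO(\ell)$ bits, and the parameters can be updated in exact rational arithmetic at total cost $\softO(1)$. If $\tau$ is the final point, the accumulated prefactor has modulus $(\Im\tau/\Im\tau_0)^{1/4}=2^{\bigO(\ell)}$.

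\emph{The reduced series.} We now have $\Im\tau\geq\frac12$ and $|\tau|\leq2\Im\tau$, and by periodicity we may take $0\leq x<M$. Write $E=E_{\tau,x,\xi}$ and $\rho=(M/\Im\tau)^{1/2}\leq M$, so that
\[
    |E(n)|=\exp\left(-\pi(n-x)^2/\rho^2\right).
\]
The terms with $|n-x|>\ell\rho$ are negligible in total. If $\rho<1$, we add the remaining $\bigO(\ell)$ terms directly.

If $\rho\geq1$, let $B$ be the power of two in $(\rho/2,\rho]$, and let $r$ be a nearest integer to $\xi B/M$. The range $|n-x|\leq\ell\rho$ is covered by $\bigO(\ell)$ blocks $[kB,(k+1)B)$ with $|kB-x|\leq(\ell+1)\rho$. All of them occur in the table. On such a block,
\[
    E(kB+n)=E(kB)\,e\left(\frac{rn}{B}\right)h\left(\frac nB\right),\qquad h(z)=e(c_1z+c_2z^2),
\]
where
\[
    c_1=\frac{\tau(kB-x)B}{M}+\frac{\xi B}{M}-r,\qquad c_2=\frac{\tau B^2}{2M}.
\]
Since $|\tau|\rho^2\leq2M$, we have $|c_1|\leq2\ell+3$ and $|c_2|\leq1$. Thus $|h|\leq2^{\bigO(\ell)}$ on $|z|=2$. By Cauchy's estimate, the first $\ell^2$ terms of the Taylor series $\sum h_\nu z^\nu$ approximate $h$ on $[0,1]$ to within $2^{\bigO(\ell)-\ell^2}$. Up to a negligible error, the block contributes
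\[
    E(kB)\sum_{\nu<\ell^2}h_\nu\,G(i,B,k,\nu,r),
\]
which costs $\softO(1)$.

\emph{Rounding.} All discrete choices are made in exact arithmetic, and the other quantities are carried to $\ell^4$ binary places. The precomputation consists of $2^{\bigO(\ell)}$ unitary steps, inner products and Fourier transforms, which magnify rounding errors by at most $2^{\bigO(\ell)}$. An evaluation uses products and linear recurrences of length $\bigO(\ell^2)$ with coefficients of size $2^{\bigO(\ell)}$, which magnify them by at most $2^{\bigO(\ell^3)}$. The rounding errors are therefore negligible.
\end{proof}

\section{Character sums}\label{S:char}

\begin{theorem}\label{thm:char}
Let $\chi$ be a primitive character modulo $q>1$, let $P\mid q$, and define $\lambda$ by \eqref{lambda}. Any $J\geq1$ sums $S_\chi(I;\alpha,\beta)$ can be computed at total cost $\softO(\lambda^3+JP)$.
\end{theorem}

For $q=p^k$, the choice $P=p^{\lceil3k/10\rceil}$ gives $\lambda^3\leq q^{3/10}\leq P$, and hence \eqref{pkcost}. More generally, suppose that $r^3\mid q$, that $r\geq q^{3/10}$, and that no prime factor of $r$ exceeds $y$. Then $r$ has a divisor $P$ with $q^{3/10}\leq P\leq yq^{3/10}$, and one sum costs $\softO(yq^{3/10})$. The cofactor $q/r^3$ is arbitrary.

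\begin{proof}
Every prime factor of $q$ divides $P\lambda$. At cost $\softO(P+\lambda)$, we can therefore factorise $q$ and tabulate discrete logarithms modulo each of its primes. Together with the $p$-adic logarithm, these tables give any value of a local component $\chi_p$, as an exact root of unity, at cost $\softO(1)$.

If $P\equiv2\pmod4$, then $4\mid q$ because $\chi$ is primitive. In that case we replace $P$ by $2P$, which does not increase $\lambda$. So we may assume that $P$ is odd or divisible by $4$. We take $M=6\lambda$. For a prime $p\mid q$, let $p^k$, $p^j$ and $\lambda_p=p^{\max(k-3j,0)}$ be the exact powers of $p$ in $q$, $P$ and $\lambda$.

\emph{The periodic factor.} Let $p\mid P$. The logarithm is an isomorphism from $1+p^j\Z_p$ to $p^j\Z_p$, and it takes $1+p^k\Z_p$ to $p^k\Z_p$. This gives Postnikov's formula
\begin{equation}\label{Postnikov}
    \chi_p(x)=e_p\left(a_p\,p^{-k}\log x\right),\qquad x\in1+p^j\Z_p,
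\end{equation}
with an integer $a_p$ that we read off from $\chi_p(\exp p^j)$. If $k>j$, then $p\nmid a_p$, since a primitive character is non-trivial on $1+p^{k-1}\Z_p$. We split the logarithm as
\[
    \log(1+Pn)=Q(n)+K(n),\qquad Q(n)=Pn-\frac{P^2n^2}2,\qquad
    K(n)=\sum_{i\geq3}(-1)^{i-1}\frac{P^in^i}{i},
\]
and define
\begin{equation}\label{deff}
    f=\prod_{p\mid q}f_p,\qquad
    f_p(n)=\begin{cases}e_p\left(a_p\,p^{-k}K(n)\right),& p\mid P,\\ \chi_p(1+Pn),& p\nmid P.\end{cases}
\end{equation}
Then $|f|\leq1$, $f(0)=1$ and
\begin{equation}\label{factorisation}
    \chi(1+Pn)=e(\alpha_0n+\beta_0n^2)f(n),
\end{equation}
where $\alpha_0=\sum_{p\mid P}\{a_pp^{-k}P\}_p$ and $\beta_0=\sum_{p\mid P}\{-a_pp^{-k}P^2/2\}_p$.

Each $f_p$ has period $M$. If $p\nmid P$, this holds because $p^k\mid\lambda$. If $p\mid P$ and $p\mid M$, we use
\[
    \frac{(n+M)^i-n^i}{i}=\sum_{r=1}^{i}\binom{i-1}{r-1}n^{i-r}\frac{M^r}{r}\in M\Z_p,
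\]
which gives $K(n+M)-K(n)\in P^3M\Z_p\subseteq p^k\Z_p$. If $p\mid P$ and $p\nmid M$, then $p\geq5$ and $k\leq3j$. In that case $P^i/i\in P^3\Z_p$ for all $i\geq3$, so $f_p=1$.

\emph{The symmetries.} Consider the residues $c$ modulo $\lambda$ for which $u=1+Pc$ is prime to $\lambda$. There are at least $\varphi(\lambda)$ of them. We choose each representative $c$ to be divisible by those of the primes $2,3$ that do not divide $\lambda$. Then $u$ is prime to $qM$, and
\[
    1+P(un+c)=(1+Pc)(1+Pn).
\]
For $p\nmid P$, it follows that $f_p(un+c)=\chi_p(u)f_p(n)$. For $p\mid P$, we take logarithms and obtain
\begin{align*}
    K(un+c)-K(c)-K(n)&=Q(c)+Q(n)-Q(un+c)\\
    &=P^3\left(\left(c+\tfrac12Pc^2\right)n^2+c^2n\right).
\end{align*}
Here $c+\frac12Pc^2\in\Z_p$, and $p^{-k}P^3$ has denominator $\lambda_p$. Thus \eqref{symmetry} holds, with integers $A,A'$ given by
\[
    \frac AM=\sum_{p\mid P}\left\{\frac{a_pP^3}{p^k}\left(c+\tfrac12Pc^2\right)\right\}_p,\qquad
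    \frac{A'}M=\sum_{p\mid P}\left\{\frac{a_pP^3c^2}{p^k}\right\}_p.
\]

Suppose that $c$ and $\tilde c$ give the same type, and let $p\mid\lambda$. If $p\nmid P$, equality of the values of $u$ gives $\lambda_p\mid c-\tilde c$. If $p\mid P$, equality of the values of $2A$ gives
\[
    2a_p(c-\tilde c)\left(1+\tfrac12P(c+\tilde c)\right)\in\lambda_p\Z_p.
\]
Now $a_p$ is a unit because $k>3j$. The last factor is also a unit, since $4\mid P$ when $p=2$. Altogether $\lambda\mid2(c-\tilde c)$, so each type occurs at most twice. We have found $R$ symmetries of distinct types, with $\frac12\varphi(\lambda)\leq R\leq\lambda$. Since $\lambda/\varphi(\lambda)=\bigO(\ell)$, the precomputation of Theorem~\ref{thm:theta} costs $\softO(\lambda^3)$.

\emph{The residue classes.} We split \eqref{S} into classes modulo $P$, of which only the reduced ones contribute. In each, the Chinese remainder theorem gives a representative $n_0$ prime to $q$, and an integer $v$ prime to $6q$ with $vn_0\equiv1\pmod q$. By \eqref{factorisation},
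\[
    \chi(n_0+Pn)=\chi(n_0)\chi(1+Pvn)=\chi(n_0)\,e(\alpha_0vn+\beta_0v^2n^2)f(vn).
\]
The contribution of the class is therefore a known constant of modulus one times a sum \eqref{twisted}. It costs $\softO(1)$ by Theorem~\ref{thm:theta}, and there are at most $JP$ contributions.
\end{proof}

\section{Dirichlet $L$-functions}\label{S:L}

\begin{theorem}\label{thm:L}
Let $\chi$, $P$ and $\lambda$ be as in Theorem~\ref{thm:char}. Let $\frac12\leq\Re s\leq1$, $t=\Im s$ and $T=1+|t|$. Then $L(s,\chi)$ can be computed at cost $\softO(\lambda^3+PT^{1/3})$.
\end{theorem}

For $q=p^k$ and $T\leq q^9$, let $P$ be the least power of $p$ with $P\geq q^{3/10}T^{-1/30}$. The right-hand side is at least $1$, so $PT^{1/3}\leq p(qT)^{3/10}$, while $\lambda\leq(qT)^{1/10}$. This gives \eqref{Lcost}. The choice $P=1$ gives $\softO(q^3+T^{1/3})$ for every modulus.

\begin{proof}
The cost in Theorem~\ref{thm:char} depends only logarithmically on the length of the sum, so we can use the Dirichlet series itself. Take $X=2^{8\ell}$. By partial summation,
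\[
    \sum_{n>X}\chi(n)n^{-s}=\bigO\left(qTX^{-1/2}\right)=\bigO\left(2^{-2\ell}\right).
\]
We divide the integers in $[1,X]$ into $\bigO(\ell T^{1/3})$ intervals, each contained in some $[N,N+H]$ with $H=\frac16NT^{-1/3}$. On one of them, write $n=N+Hy$ and $z=Hy/N$. Then
\[
    n^{-s}=N^{-s}\exp\left(-\ii t\left(z-\tfrac12z^2\right)\right)h(y),
\]
with
\[
    h(y)=(1+z)^{-\Re s}\exp\left(-\ii t\left(\log(1+z)-z+\tfrac12z^2\right)\right).
\]
For complex $|y|\leq3$, we have $|z|\leq\frac12T^{-1/3}$, so $h$ is analytic and $\bigO(1)$ there.

Put $w=\exp(\ii y/4)-1$. The inverse map sends the disc $|w|\leq\frac12$ into $|y|\leq4\log2<3$, whereas $|w|\leq\frac14$ for $0\leq y\leq1$. Hence the Taylor polynomial of $h$ in $w$ of degree $10\ell$ has error $\bigO(2^{-10\ell})$ for $0\leq y\leq1$. Summed over $n\leq X$, these errors are $\bigO(2^{-2\ell})$.

The polynomial is a combination of the functions $\exp(\ii\nu y/4)$, $0\leq\nu\leq10\ell$, with coefficients of size $2^{\bigO(\ell)}$. They are found at cost $\softO(1)$ by power series arithmetic. We have thus expressed $L(s,\chi)$ through $J=\bigO(\ell^2T^{1/3})$ sums \eqref{S}, each needed to $\bigO(\ell)$ binary places. The result follows from Theorem~\ref{thm:char}.
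\end{proof}

\section{Rational phases}\label{S:rational}

Let $F=F_1/F_2$, where $F_1,F_2\in\Z[x]$ have degrees at most $\ell$ and coefficients of size at most $2^\ell$. We consider
\begin{equation}\label{SF}
    \sum_{\substack{n\in I\\ \gcd(F_2(n),q)=1}}e\left(\frac{F(n)}{q}\right)e(\alpha n+\beta n^2),
\end{equation}
in which $F(n)$ is evaluated in $\Z/q\Z$.

\begin{theorem}\label{thm:rational}
Suppose that $P\mid q$ and $q\mid P^4$, and define $\lambda$ by \eqref{lambda}. After a precomputation of cost $\softO(3^{\omega(\lambda)}\lambda^3)$, which depends only on $\lambda$ and $\ell$, each sum \eqref{SF} can be computed at cost $\softO(P)$.
\end{theorem}

For $q=p^k$, the choice $P=p^{\lceil3k/10\rceil}$ is admissible, and the total cost is again \eqref{pkcost}.

\begin{proof}
For $d\mid\lambda$, the units modulo $d$ fall into at most $3^{\omega(d)}$ classes modulo cubes. We choose a representative $a_0$ of each class and, by enumeration, write every unit in the form $a_0u^3$ with $\gcd(u,2d)=1$. The function $f(n)=e(a_0n^3/d)$ satisfies
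\[
    f(n+c)=f(c)\,e\left(\frac{6a_0cn^2+6a_0c^2n}{2d}\right)f(n).
\]
With $M=2d$, these symmetries have types $(1,12a_0c)$, of which at least $d/6$ are distinct. We carry out the precomputation of Theorem~\ref{thm:theta} for every pair $(d,a_0)$. Since $\sum_{d\mid\lambda}d^3\leq\zeta(3)\lambda^3$, its cost is as stated.

Every prime factor of $q$ divides $P$, so the coprimality condition in \eqref{SF} depends only on $n$ modulo $P$. For an admissible class $n_0$, we calculate
\[
    F(n_0+y)=b_0+b_1y+b_2y^2+b_3y^3\qquad\text{in }(\Z/q\Z)[y]/(y^4).
\]
Because $q\mid P^4$, we may substitute $y=Pn$. In lowest terms, $b_3P^3/q=a/d$ with $d\mid\lambda$. Writing $a\equiv a_0u^3\pmod d$, we obtain
\[
    e\left(\frac{F(n_0+Pn)}{q}\right)=e\left(\frac{b_0+b_1Pn+b_2P^2n^2}{q}\right)f(un).
\]
Each class therefore contributes a known multiple of a sum \eqref{twisted}, at cost $\softO(1)$.
\end{proof}

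\section{Two examples}\label{S:example}

We compare operation counts without their logarithmic factors. The algorithm has not been implemented, and we make no claim about the size of $q$ at which it becomes faster in practice.

First take $q=p^{10}$ with $p\geq5$. Quadratic phases require $p^4$ residue classes. We take $P=p^3$ instead, so that $\lambda=p$. The function \eqref{deff} is then $f(n)=e(an^3/p)$, with $3a\equiv a_p\pmod p$. The group $\SL(\Z/6p\Z)$ has $\bigO(p^3)$ elements, and the symmetries reduce the list of Lemma~\ref{lem:orbit} to $\bigO(p^2)$ functions. Each needs about $p$ table entries. The table and the sum over classes thus both cost about $p^3=q^{3/10}$.

Without the symmetries the table would cost $\lambda^4$, and nothing would be gained in this example. For high prime powers, the balance $P=\lambda^4$ would give $4/13$, the exponent that \cite{Hiary2011b} obtains in the $t$-aspect.

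For the second example, take $q=2^{9k}p$, where $p$ is an odd prime of size about $2^k$. Here quadratic phases require about $2^{3k}p\asymp q^{2/5}$ classes. With $P=2^{3k}$, we have $\lambda=p$. The whole component $\chi_p$ goes into the table, and the cost is again about $q^{3/10}$.

\appendix

\section{Identities for the theta series}\label{A:theta}

\begin{lemma}
The rules \eqref{ruleW}--\eqref{ruleF} hold, with the principal branch of the square root.
\end{lemma}
\begin{proof}
For \eqref{ruleW}, write $bn=b(n-x)+bx$ and sum over $n+a$ instead of $n$. For \eqref{ruleT}, use $(n-x)^2=n^2-2x(n-x)-x^2$.

For \eqref{ruleF}, we insert $\psi(n)=M^{-1/2}\sum_{h\bmod M}\F\psi(h)e(-nh/M)$ and apply Poisson summation. This gives
\[
    \Theta(\psi;\tau,x,\xi)=\frac1{\sqrt M}\sum_{h\in\Z}\F\psi(h)\int_{-\infty}^\infty E_{\tau,x,\xi}(y)\,e\left(-\frac{hy}{M}\right){\rm d}y.
\]
The Gaussian integral equals
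\[
    \left(\frac{M}{-\ii\tau}\right)^{1/2}e\left(-\frac{hx}{M}-\frac{(h-\xi)^2}{2\tau M}\right)
    =\left(\frac{M}{-\ii\tau}\right)^{1/2}e\left(-\frac{x\xi}{M}\right)E_{-1/\tau,\xi,-x}(h).\qedhere
\]
\end{proof}

For $g_\sigma(x)=\sigma^{-1}\exp(-\pi x^2/\sigma^2)$ and $h>0$, Poisson summation also gives Jacobi's formula
\begin{equation}\label{Jacobi}
    h\sum_{k\in\Z}g_\sigma(y-kh)=1+2\sum_{r=1}^\infty\exp\left(-\frac{\pi r^2\sigma^2}{h^2}\right)\cos\left(\frac{2\pi ry}{h}\right).
\end{equation}
The discrete and continuous averages of a Gaussian thus differ by a periodic function, which is negligible when $\sigma/h\geq\ell/2$.

\section{A lemma on sharp cut-offs}\label{A:gauss}

\begin{lemma}\label{lem:gauss}
Let $I\subseteq[-2^\ell,2^\ell]$ be an interval of integers. At cost $\softO(1)$, we can find $\bigO(\ell^3)$ triples $(c_i,\sigma_i,x_i)$ such that
\[
    \sum_{n\in\Z}\Bigl|\mathbf 1_I(n)-\sum_ic_i\,g_{\sigma_i}(n-x_i)\Bigr|
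\]
is negligible. Here $|c_i|\leq2^{\bigO(\ell)}$, the numbers $\sigma_i$ and $x_i$ are rationals with $\bigO(\ell)$ bits, and $1/\ell\leq\sigma_i\leq2^{\ell+3}$.
\end{lemma}
\begin{proof}
Write $I=[a,b]\cap\Z$ with $a,b\in\Z+\frac12$, and put $w_\rho(x)=\int_a^bg_\rho(x-y)\,{\rm d}y$. If $d(x)$ denotes the distance from $x$ to $\{a,b\}$, then
\begin{equation}\label{wbound}
    \left|w_\rho(x)-\mathbf 1_{[a,b]}(x)\right|\leq\exp\left(-\pi d(x)^2/\rho^2\right),\qquad
    \sum_{n\in\Z}w_\rho(n)=b-a.
\end{equation}

Let $\rho\geq\sigma$ and $h=\sigma/\ell$. Completing the square gives
\[
    g_\rho(z-y)\,g_\sigma(x-z)=g_{\sqrt{\rho^2+\sigma^2}}(x-y)\,g_{\sigma'}(z-z_0),
\]
where $z_0$ does not depend on $z$ and $\sigma'=\rho\sigma/\sqrt{\rho^2+\sigma^2}\geq\sigma/\sqrt2$. We sum over $z\in h\Z$ by \eqref{Jacobi} and integrate over $y\in[a,b]$. Uniformly in $x$, this yields
\begin{equation}\label{discrete}
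    h\sum_{k\in\Z}w_\rho(kh)\,g_\sigma(x-kh)
    =w_{\sqrt{\rho^2+\sigma^2}}(x)\left(1+\bigO\left(\exp(-\pi\ell^2/2)\right)\right).
\end{equation}
By \eqref{wbound}, the error is negligible after summation over $x\in\Z$.

Now let $s_j=2^j/\ell$, and let $j_0=\bigO(\ell)$ be the least index with $s_{j_0}\geq2^{\ell+2}$. Since $d(n)\geq\frac12$ for integers $n$, \eqref{wbound} allows us to replace $\mathbf 1_I$ by
\[
    w_{\sqrt2s_0}=w_{\sqrt2s_{j_0}}+\sum_{j=0}^{j_0-1}\left(w_{\sqrt2s_j}-w_{\sqrt8s_j}\right).
\]
To the first term we apply \eqref{discrete} with $\rho=\sigma=s_{j_0}$. To the $j$th difference we apply it twice with $\sigma=s_j$, taking $\rho=\sigma$ and $\rho=\sqrt7\sigma$. The resulting coefficients of $g_\sigma(x-kh)$ are, respectively,
\[
    h\,w_\sigma(kh)\qquad\text{and}\qquad h\left(w_\sigma(kh)-w_{\sqrt7\sigma}(kh)\right).
\]
When $d(kh)>\ell\sigma$, both are at most $2h\exp(-\pi d(kh)^2/(7\sigma^2))$ in modulus, by \eqref{wbound}. For the first one, this uses $b-a\leq s_{j_0}$, which places $kh$ outside $[a,b]$.

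Since $\sum_{n\in\Z}g_\sigma(n-y)\leq1+1/\sigma\leq1+\ell$, the terms with $d(kh)>\ell\sigma$ can be discarded with negligible error. That leaves $\bigO(\ell^2)$ terms at each of the $\bigO(\ell)$ scales. Their coefficients are values of the error function, which can be found to the required accuracy at cost $\softO(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Appleby} D.~M. Appleby, \emph{Symmetric informationally complete--positive operator valued measures and the extended Clifford group}, J. Math. Phys. \textbf{46} (2005), 052107.

\bibitem{Bluestein} L.~I. Bluestein, \emph{A linear filtering approach to the computation of discrete Fourier transform}, IEEE Trans. Audio Electroacoust. \textbf{18} (1970), 451--455.

\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 449--472.

\bibitem{Gottesman} D. Gottesman, \emph{The Heisenberg representation of quantum computers}, arXiv:quant-ph/9807006.

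\bibitem{Hiary2011a} G.~A. Hiary, \emph{A nearly-optimal method to compute the truncated theta function, its derivatives, and integrals}, Ann. of Math. (2) \textbf{174} (2011), 859--889.

\bibitem{Hiary2011b} G.~A. Hiary, \emph{Fast methods to compute the Riemann zeta function}, Ann. of Math. (2) \textbf{174} (2011), 891--946.

\bibitem{Hiary2014} G.~A. Hiary, \emph{Computing Dirichlet character sums to a power-full modulus}, J. Number Theory \textbf{140} (2014), 122--146.

\bibitem{Kuznetsov} A. Kuznetsov, \emph{Computing the truncated theta function via Mordell integral}, Math. Comp. \textbf{84} (2015), 2911--2926.

\bibitem{OS} A.~M. Odlyzko and A. Sch\"onhage, \emph{Fast algorithms for multiple evaluations of the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{309} (1988), 797--809.

\bibitem{Postnikov} A.~G. Postnikov, \emph{On Dirichlet $L$-series with the character modulus equal to the power of a prime number}, J. Indian Math. Soc. \textbf{20} (1956), 217--226.

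\bibitem{Vishe1} P. Vishe, \emph{Rapid computation of $L$-functions for modular forms}, arXiv:1108.4887.

\bibitem{Vishe2} P. Vishe, \emph{A fast algorithm to compute $L(1/2,f\times\chi_q)$}, arXiv:1202.6303.

\bibitem{Weil} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
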